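\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{subsection}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\DeclareMathOperator{\ord}{ord}

\title{$q$-Ap\'ery Irrationality Measures by Hankel Determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every integer $q$ with $|q|\ge2$, the $q$-analogue of $Ln(2)$ is shown to
have irrationality measure less than $2.9$, and the $q$-logarithm at any
admissible rational point to have measure less than $3.5$. The proofs replace a
single Ap\'ery-style linear form by a Hankel determinant of such forms.
\end{abstract}

\maketitle
\setcounter{section}{-1}

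\section{Introduction}

Throughout, $q$ is an integer with $|q|\ge2$. For a nonzero rational number
$\alpha\notin\{q,q^2,\dots\}$, the $q$-logarithm is
\[
L_q(\alpha):=\sum_{k=1}^\infty\frac{\alpha}{q^k-\alpha}.\tag{0.1}
\]
Its two best known values are
\[
h_q(1):=\sum_{k=1}^\infty\frac1{q^k-1}=L_q(1),\qquad
Ln_q(2):=\sum_{n=1}^\infty\frac{(-1)^n}{q^n-1}=L_q(-1).\tag{0.2}
\]
The irrationality measure $\mu(\xi)$ of an irrational number $\xi$ is the
supremum of those $\mu$ for which $|\xi-P/Q|<Q^{-\mu}$ has infinitely many
solutions in integers $P$ and $Q\ge1$.

The irrationality of these series is due to Erd\H os \cite{E} and Borwein
\cite{B1,B2}. Amdeberhan and Zeilberger \cite{AZ} found Ap\'ery-style proofs
through $q$-WZ pairs, with the bound $4.80$ for both numbers in (0.2); see
\cite{KY} for a recent extension of their scheme. Other measures were given by
Bundschuh and V\"a\"an\"anen \cite{BV} and by Van Assche \cite{VA}. The best
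established bounds that we know are $\mu(h_q(1))\le2.4649\ldots$, due to Zudilin
\cite{Z1}, and
\[
\mu(L_q(\alpha))\le3.7633\ldots,\qquad \mu(Ln_q(2))\le2.9383\ldots,
\]
due to Matala-aho, V\"a\"an\"anen and Zudilin \cite{MVZ}. (The value
$2.7404\ldots$ is announced for $Ln_q(2)$ in \cite{CS}. It corresponds to a
common denominator that Remark~2 shows to be insufficient.) Theorems~1 and~2
below give
\[
\mu(L_q(\alpha))<3.5,\qquad \mu(Ln_q(2))<2.9.
\]
One expects all these measures to equal $2$. We have not been able to prove
that, and we do not improve Zudilin's bound for $h_q(1)$.

The $q$-hypergeometric linear forms that we use are those of \cite{Z1,MVZ}. So is
the idea of removing cyclotomic factors by Heine's transformation, which follows
the group method of Rhin and Viola \cite{RV}. Hankel determinants were applied to
$q$-series by B\'ezivin \cite{Be}, their cyclotomic factors were exploited in
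\cite{KRVZ}, and Zudilin built them from Pad\'e approximations in \cite{Z2,Z3}.
Fauzan's work on $\zeta(5)$, described and refined in \cite{NG}, obtains a measure
by treating such a determinant as a polynomial in the constant. We do the same,
with the size of the determinant proportional to the other parameters. The gain
comes from finding the size of every Taylor coefficient of this polynomial at
$L_q(\alpha)$, and from carrying out the cyclotomic cancellation on the
determinant as a whole.

We write $y_+:=\max(y,0)$ and $(x)_k:=(1-x)(1-tx)\cdots(1-t^{k-1}x)$, where $t$
will eventually be $1/q$. Logarithms are to the base $|q|$. The $l$-th cyclotomic
polynomial $\Phi_l(t)$ has degree $\varphi(l)$, and $\ord_l$ denotes the exponent
of $\Phi_l$. We need the classical estimates
\[
\sum_{l\le L,\ l\text{ odd}}\varphi(l)\sim\frac{2L^2}{\pi^2},\qquad
\sum_{l\le L,\ l\text{ even}}\varphi(l)\sim\frac{L^2}{\pi^2}.\tag{0.3}
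\]

\section{A determinant scheme for the $q$-logarithm $L_q(\alpha)$}

In subsections 1.1--1.4, $t$, $\alpha$ and $X$ are indeterminates unless we say
otherwise, and $\cR:=\Z[t^{\pm1},\alpha^{\pm1}]$.

\subsection{The linear forms}
Let $R(x)$ be a rational function with $R(0)=0$ whose finite poles are simple and
lie among the points $x_j:=\alpha^{-1}t^{-j}$, $j\ge1$. It has a unique finite
expansion
\[
R(x)=\sum_{k\ge1}p_kx^k+\sum_{j\ge1}r_j\frac{\alpha t^jx}{1-\alpha t^jx},
\]
and we define
\begin{equation}\label{def}
\cL(R):=\sum_k\frac{p_k}{1-t^k}+\sum_jr_j\,(X-H_{j-1}),\qquad
H_j:=\sum_{k=1}^j\frac{\alpha t^k}{1-\alpha t^k}.
\end{equation}
The following identities are checked on each term of the expansion:
\begin{align}
\cL\bigl(R(x)-R(tx)\bigr)&=R(1),\label{tel}\\
\cL(R)&=\sum_{\nu\ge0}R(t^\nu)+(X-\xi)\sum_jr_j,
&\xi&:=\sum_{k\ge1}\frac{\alpha t^k}{1-\alpha t^k},\label{arch}\\
\cL(R)&=-\sum_{\nu\ge1}R(t^{-\nu})+(X+\eta)\sum_jr_j,
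&\eta&:=\sum_{k\le0}\frac{\alpha t^k}{1-\alpha t^k}.\label{adic}
\end{align}
In \eqref{arch}, $t$ and $\alpha$ are numbers with $0<|t|<1$ and
$\alpha t^k\ne1$ for $k\ge1$. For $t=1/q$ we have $\xi=L_q(\alpha)$. Identity
\eqref{adic} holds between formal Laurent series in $1/t$, and $\deg_t\eta=0$.

\subsection{The determinant}
For integers $a,b,c,d\ge0$ and $n\ge1$, put
\[
m:=a+d+1,\qquad p:=b+d+n,\qquad e:=c+p,\qquad\gamma:=\alpha t^{c+1},
\]
\[
W(x):=x^m\frac{(tx)_b}{(\gamma x)_p},\qquad
\Delta(X):=\det\bigl(\cL(x^{i+j}W)\bigr)_{0\le i,j<n}.
\]
Then $\Delta$ is a polynomial in $X$ of degree at most $n$. For a polynomial
$F(x)$, the coefficient $r_j$ of $FW$ is $F(x_j)w_j$, where
\begin{equation}\label{res}
w_j=x_j^m\prod_{i=1}^b(1-\alpha^{-1}t^{i-j})
\prod_{c<i\le e,\ i\ne j}(1-t^{i-j})^{-1}\qquad(c<j\le e).
\end{equation}

We use two standard facts. First, in the rows or in the columns we may replace
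each $x^i$ by a polynomial of degree $i$ over $\cR$ whose leading coefficient is
a unit. This multiplies $\Delta$ by a unit of $\cR$. Second, if
$\cL(FW)=\sum_y\rho(y)F(y)$ for all polynomials $F$, then the Cauchy--Binet
formula gives
\begin{equation}\label{CB}
\Delta=\sum_{\{y_1,\dots,y_n\}}\ \prod_{i}\rho(y_i)\prod_{i<j}(y_i-y_j)^2 .
\end{equation}

For the asymptotics we fix nonnegative integers $a_0,b_0,c_0,d_0,n_0$ with
$a_0,n_0\ge1$ and $b_0\ge\max(2,c_0)$, and let $N\to\infty$. To each $N$ we attach
\emph{two} determinants, with
\[
(b,c,d,n)=(b_0,c_0,d_0,n_0)N\qquad\text{and}\qquad a=a_0N\ \text{ or }\ a=a_0N+1.
\]
All estimates apply to both. Put $m_0:=a_0+d_0$, $p_0:=b_0+d_0+n_0$ and
$e_0:=c_0+p_0$.

\subsection{The denominator}
Define
\[
D:=\prod_{l\ge1}\Phi_l(t)^{\min(n,\,(a+n-l)_++(p-l)_+)}
\prod_{k\ge1}(1-\alpha t^k)^{\min(n,\,(c+d+n-k)_+)}.
\]

\begin{lemma}
For all $a,b,c,d,n$ we have $D\Delta\in\cR[X]$. If the parameters are $O(N)$, the
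exponents of $\alpha$ in $D\Delta$ are $O(N^2)$.
\end{lemma}

\begin{proof}
The coefficients $p_k$ of $x^{i+j}W$ lie in $\cR$, as one sees by expanding at
$x=\infty$. By \eqref{def} and \eqref{res}, the only primes of $\cR[X]$ that can
occur in the denominator of $\Delta$ are the $1-\alpha t^k$ with $k\ge1$ and the
$\Phi_l$.

At $1-\alpha t^k$, the product $w_jH_{j-1}$ has at most a simple pole. It has no
pole for $j\le k$. It has none for $k<j\le k+b$ either, because $w_j$ then
contains the factor $1-\alpha^{-1}t^{-k}$. At most $(e-b-k)_+=(c+d+n-k)_+$ indices
$j$ remain, and each contributes a matrix of rank one. This gives the stated
exponent.

Now consider $\Phi_l$. By repeated division, a function
$R=xF(x)/(\gamma x)_{p'}$ with $F\in\cR[x]$ is an $\cR$-linear combination of the
$x^k$ with $1\le k\le\deg R$ and the $\gamma x/(\gamma x)_{k+1}$ with
$0\le k<p'$. We have $\cL(\gamma x/(\gamma x)_1)=X-H_c$. For $k\ge1$, applying
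\eqref{tel} to $1/(\gamma x)_k-1$ gives
\[
\cL\Bigl(\frac{\gamma x}{(\gamma x)_{k+1}}\Bigr)
=\frac1{1-t^k}\Bigl(\frac1{(\gamma)_k}-1\Bigr).
\]
Hence $\ord_l\cL(R)\ge-1$ always, and $\ord_l\cL(R)\ge0$ if $p'\le l$ and
$\deg R<l$. Let $s=(p-l)_+$. In each row $i$ with $s\le i<\min(n,l-a)$, replace
$x^i$ by $x^{i-s}\prod_{e-s<k\le e}(1-\alpha t^kx)$. Since $\deg(x^jW)\le a$ for
$j<n$, these rows have no pole at $\Phi_l$. There are at most
$\min(n,(a+n-l)_++s)$ other rows, which proves the first claim.

Finally, each entry has poles of order $O(N)$ at $\alpha=0$ and $\alpha=\infty$,
and $D$ has degree $O(N^2)$ in $\alpha$.
\end{proof}

\subsection{The power of $q$}
Put
\[
V(y):=m_0y-\tfrac12(b_0-y)_+^2+\tfrac12(e_0-y)_+^2,\qquad
y_0(u):=\min\bigl(c_0+u,\tfrac12(b_0+c_0+u)\bigr),
\]
\[
S:=\int_0^{n_0}\min_{y\ge y_0(u)}\bigl(V(y)+2(n_0-u)y\bigr)\,du .
\]
Note that $V$ is convex.

\begin{lemma}
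$\deg_t\Delta\le-SN^3+o(N^3)$.
\end{lemma}

\begin{proof}
We apply \eqref{CB} to \eqref{adic}. Since $W(t^{-j})=0$ for $1\le j\le b$, the
points are the $t^{-j}$ with $j>b$, of weight $-W(t^{-j})$, and the $x_j$ with
$c<j\le e$, of weight $(X+\eta)w_j$. Call $j$ the level of the point. A weight of
level $j$ has degree
\[
-mj+\sum_{i=1}^b(i-j)_+-\sum_{i=c+1}^e(i-j)_+\le-N^2V(j/N).
\]
Take $n$ distinct points, of levels $j_1\le\dots\le j_n$. At most
$(j-c)+(j-b)_+$ points have level at most $j$, so $j_u\ge Ny_0(u/N)$. The squared
Vandermonde product has degree at most $-2\sum_u(n-u)j_u$. Thus the degree of
every term of \eqref{CB} is at most $-N^3$ times a Riemann sum for $S$.
\end{proof}

\subsection{Size and nonvanishing}
Now let $\alpha$ be a nonzero rational number outside $q^{\Z}$, and take $t=1/q$,
so that $\xi=L_q(\alpha)$. Put
\[
\lambda(u):=(m_0+b_0+2n_0-2u)(e_0-u)-\tfrac12b_0^2-\tfrac12(p_0-u)^2
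+(n_0-u)(m_0+n_0-u),
\]
\[
\Lambda(u):=\int_0^u\lambda(v)\,dv,\qquad
U:=\tfrac12m_0n_0^2+\tfrac13n_0^3 .
\]
The function $\lambda$ is positive and decreasing on $[0,n_0]$.

\begin{lemma}
Write $\Delta(X)=\sum_{s=0}^nC_s(X-\xi)^s$. Then, uniformly in $s$,
\begin{equation}\label{size}
\log|C_s|=\bigl(\Lambda(s/N)-U\bigr)N^3+O(N^2).
\end{equation}
For large $N$, the two determinants attached to $N$ have no common zero.
\end{lemma}

\begin{proof}
The symbols $\ll$ and $\asymp$ compare absolute values, with constants depending
only on $q$ and $\alpha$. For $\theta\in\{1,\alpha,\alpha^{-1}\}$, any product of
nonzero factors $1-\theta t^k$ with distinct $k\ge0$ is $\asymp1$.

We apply \eqref{CB} to \eqref{arch}. The points are the \emph{nodes} $t^\nu$,
$\nu\ge0$, of level $-\nu$, and the \emph{poles} $x_j$, $c<j\le e$, of level $j$.
So $C_s$ is the sum \eqref{CB} over all sets of $s$ poles and $n-s$ nodes, with
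weights $w_j$ and $W(t^\nu)$. These weights are nonzero, and
\[
W(t^\nu)\asymp q^{-m\nu},\qquad
\frac{w_j}{w_{j-1}}=t^{-m}\,
\frac{(1-\alpha^{-1}t^{1-j})(1-t^{e+1-j})}{(1-\alpha^{-1}t^{b+1-j})(1-t^{c+1-j})}
\asymp q^{m+c-(j-1-b)_+}.
\]
If $y$ lies $k\ge1$ levels above $y'$, then $y-y'=y(1-\theta t^k)$ with
$\theta\in\{1,\alpha\}$.

Let $T_s$ be the term with the highest possible points, namely
$x_e,\dots,x_{e-s+1}$ and $1,t,\dots,t^{n-s-1}$. Every other term of $C_s$ is
reached from $T_s$ by moves that lower one point by one level, to a vacant point
of the same kind. Suppose that $v$ points of the set lie below the moving one. If
it is a node, the term is multiplied by a factor $\ll q^{-m-2v}$. If it is $x_j$,
then $v\ge n-1-(e-j)$, so $(j-1-b)_+\le v+c+d$, and the factor is
$\ll q^{-m+d-v}$. In both cases the factor is $\ll q^{-a}$. At most $n^k$ terms are
reached in $k$ moves, and $n|q|^{-a}\to0$. Therefore $C_s=T_s(1+o(1))$, uniformly
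in $s$.

We have
\[
\log|T_0|=-\sum_{\nu<n}\bigl(m\nu+2\nu(n-1-\nu)\bigr)+O(n)=-UN^3+O(N^2).
\]
To pass from $T_s$ to $T_{s+1}$ one replaces $t^{n-s-1}$ by $x_{e-s}$. As
$e-s>b$, formula \eqref{res} gives $C_{s+1}/C_s\asymp|q|^{\lambda_s}$, where
\begin{multline*}
\lambda_s:=\bigl(m+b+2(n-s-1)\bigr)(e-s-\log|\alpha|)\\
-\binom{b+1}2-\binom{p-s}2+(n-s-1)(m+n-s-2).
\end{multline*}
Since $\lambda_s=N^2\lambda(s/N)+O(N)$, we obtain \eqref{size}.

Let $\lambda_s$ refer to $a=a_0N$ and $\lambda_s'$ to $a=a_0N+1$. Then
\[
\lambda_s'-\lambda_s=e+n-2s+O(1),\qquad
\lambda_{s-1}-\lambda_s'=b+c+2m+3(n-s)+O(1).
\]
Both differences exceed $N$ for large $N$. So the two sequences decrease and
interlace, with gaps greater than $N$. At $X=\xi$ we have $\Delta=C_0\ne0$. If
$|X-\xi|=|q|^{-\beta}$, then at least one of the two sequences stays at distance
at least $N/2$ from $\beta$. For the corresponding determinant, the numbers
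$|C_s(X-\xi)^s|$ first increase and then decrease, each time by a factor
$\gg|q|^{N/2}$. The largest of them exceeds the sum of the others, so
$\Delta(X)\ne0$.
\end{proof}

\subsection{From the determinant to the measure}
Keep $\alpha$ as in 1.5, and regard $t$ as a variable again. A \emph{multiplier}
is a product $E(t)$ of integer powers of the $\Phi_l(t)$ and the $1-\alpha t^k$,
$k\ge1$, with two properties. The absolute values of the exponents add up to
$o(N^3)$, and $ME\Delta\in\Z[t^{\pm1},X]$ for some positive integer $M$ with
$\log M=O(N^2)$. By Lemma~1, $D$ is a multiplier. Lemma~2 remains valid for our
numerical $\alpha$, since specializing $\alpha$ preserves $\deg_tD$ and cannot
increase $\deg_t(D\Delta)$.

\begin{lemma}
Suppose that both determinants have multipliers of degree at most
$(\kappa+o(1))N^3$. If $0<\sigma<n_0$ and
\begin{equation}\label{crit}
\Lambda(\sigma)<S+U-\kappa,
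\end{equation}
then $\xi=L_q(\alpha)$ is irrational and $\mu(\xi)<n_0/\sigma$.
\end{lemma}

\begin{proof}
Let $h=\deg_t(E\Delta)$, so that $h\le(\kappa-S+o(1))N^3$ by Lemma~2. Then
$t^{-h}ME\Delta\in\Z[t^{-1},X]$. Put $t=1/q$ and $K=q^hME(1/q)$. The numbers
$|\Phi_l(1/q)|$ and $|1-\alpha q^{-k}|$ lie between two positive constants. For
$\Phi_l$ this holds because it is, up to sign, a product of factors
$(1-t^k)^{\pm1}$ with distinct $k$. Hence
\[
K\ne0,\qquad K\Delta(X)\in\Z[X],\qquad\log|K|\le(\kappa-S+o(1))N^3 .
\]

Suppose that $|\xi-P/Q|\le Q^{-n_0/\sigma}$ for integers $P,Q$, not necessarily
coprime, with $Q$ arbitrarily large. Define $N$ by
\[
\lambda(\sigma)N^2\le\frac{n_0}\sigma\log Q<\lambda(\sigma)(N+1)^2 .
\]
Then $|\xi-P/Q|\le|q|^{-\lambda(\sigma)N^2}$ and
$n\log Q=\sigma\lambda(\sigma)N^3+O(N^2)$. By Lemma~3, the integer
$Z=Q^nK\Delta(P/Q)$ is nonzero for one of the two determinants. Since $\Lambda$ is
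concave, $\Lambda(u)-u\lambda(\sigma)\le\Lambda(\sigma)-\sigma\lambda(\sigma)$ on
$[0,n_0]$. So \eqref{size} gives
\[
0\le\log|Z|\le\bigl(\kappa-S-U+\Lambda(\sigma)+o(1)\bigr)N^3,
\]
contrary to \eqref{crit}. Thus $\xi$ is irrational and $\mu(\xi)\le n_0/\sigma$.
The inequality is strict because \eqref{crit} still holds for a slightly larger
$\sigma$.
\end{proof}

\subsection{The parameters}
Take $(a_0,b_0,c_0,d_0,n_0)=(2,2,1,0,2)$, so that $(m_0,p_0,e_0)=(2,4,5)$, and use
the multiplier $D$. By (0.3),
\[
\kappa=\frac6{\pi^2}\int_0^4y\min(2,8-2y)\,dy+\int_0^3y\min(2,3-y)\,dy
=\frac{74}{\pi^2}+\frac{13}3 .
\]
The minimum in the definition of $S$ is attained at $y=1+u$ for $0\le u\le1$, and
at $y=\max\bigl(\frac12(3+u),2u-1\bigr)$ for $1\le u\le2$. This gives
\[
S=\frac{40}3+\frac{94}9=\frac{214}9,\qquad U=\frac{20}3,\qquad
\Lambda(u)=38u-10u^2+\frac56u^3 .
\]
Condition \eqref{crit} holds with $\sigma=4/7$, because
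\[
\Lambda(4/7)=\frac{19144}{1029}=18.604\ldots,\qquad
S+U-\kappa=\frac{235}9-\frac{74}{\pi^2}=18.613\ldots.
\]
Lemma~4 now yields the first result.

\begin{theorem}
Let $q$ be an integer with $|q|\ge2$, and let $\alpha$ be a nonzero rational
number outside $q^{\Z}$. Then $L_q(\alpha)$ is irrational and
$\mu(L_q(\alpha))<3.5$.
\end{theorem}

\begin{remark}
For $\alpha=q^{-k}$ with $k\ge0$, the number $L_q(\alpha)$ differs from $h_q(1)$
by a rational number, so the bound of \cite{Z1} applies. Hence
$\mu(L_q(\alpha))<3.5$ for every $\alpha$ allowed in (0.1).
\end{remark}

\section{A sharper scheme for $Ln_q(2)$}

Now $\alpha=-1$. All factors of $D$ become cyclotomic, and many of them can be
removed.

\subsection{The parameters}
Take
\[
(a_0,b_0,c_0,d_0,n_0)=(16,21,13,4,3),\qquad\text{so that}\qquad
(m_0,p_0,e_0)=(20,28,41).
\]
Note that $n\le d$. With $\tau(y):=\min(y,n,n+d-y)_+$, put
\[
\Pi_b:=\prod_{j=0}^{n-1}\frac{(t)_{b+d+j}}{(t)_{b+j}}
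=\prod_{y\ge1}(1-t^{b+y})^{\tau(y)},\qquad
\Pi_c^*:=\prod_{j=0}^{n-1}\frac{(-t)_{c+d+j}}{(-t)_{c+j}}
=\prod_{y\ge1}(1+t^{c+y})^{\tau(y)},
\]
and define $\Pi_a$ like $\Pi_b$. Let $g_a(l)$, $g_b(l)$, $g_c^*(l)$ be the
exponents of $\Phi_l$ in these products. Then $g_c^*(l)=0$ for odd $l$, and
\begin{equation}\label{g}
g_b(l)=\sum_{k=1,2,\dots}\tau(kl-b),\qquad
g_c^*(l)=\sum_{k=\frac12,\frac32,\dots}\tau(kl-c)\quad(l\text{ even}).
\end{equation}

\subsection{The symmetry}
Write $\Delta_{a,b}$ for $\Delta$, with $c,d,n$ fixed.

\begin{lemma}
$t^{b\binom n2}\,\Pi_b\,\Delta_{a,b}=t^{a\binom n2}\,\Pi_a\,\Delta_{b,a}$.
\end{lemma}

\begin{proof}
For integers $r,s\ge0$, let
\[
J(r,s):=\frac{(t)_{s+d}}{(t)_s}\,
\cL\Bigl(x^{r+d+1}\frac{(tx)_s}{(\gamma x)_{s+d+1}}\Bigr).
\]
For $0<|t|<1$ and $X=\xi(t)$, formula \eqref{arch} gives
\[
J(r,s)=\frac{(t)_{s+d}}{(\gamma)_{s+d+1}}\,
\phi(t^{s+1},\gamma;\gamma t^{s+d+1};t^{r+d+1}),\qquad
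\phi(A,B;C;z):=\sum_{\nu\ge0}\frac{(A)_\nu(B)_\nu}{(t)_\nu(C)_\nu}z^\nu .
\]
Heine's transformation \cite[(III.2)]{GR} states that, for $|z|<1$ and $|C/B|<1$,
\[
\phi(A,B;C;z)=\frac{(C/B)_\infty(Bz)_\infty}{(C)_\infty(z)_\infty}\,
\phi(ABz/C,B;Bz;C/B).
\]
It shows that $J(r,s)=J(s,r)$ at $X=\xi(t)$. Both sides have degree at most one in
$X$ over $\Q(t)$, and $\xi(t)\notin\Q(t)$ by Theorem~1. So the equality holds
identically in $X$.

The polynomials $F_j(x):=(tx)_j(\gamma t^{d+j+1}x)_{n-1-j}$, $0\le j<n$, have
degree $n-1$. They are linearly independent, since $F_j(t^{-1-i})$ is zero for
$i<j$ and nonzero for $i=j$. Let $f\ne0$ be the determinant of their coefficients.
It does not depend on $a$ or $b$. We have
\[
J(a+i,b+j)=\frac{(t)_{b+d+j}}{(t)_{b+j}}\,\cL\bigl(x^iF_j(t^bx)W(x)\bigr),
\]
and therefore $\det\bigl(J(a+i,b+j)\bigr)=f\,t^{b\binom n2}\Pi_b\Delta_{a,b}$.
Exchanging $a$ and $b$ transposes the matrix on the left.
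\end{proof}

\subsection{The multiplier}
Put
\[
\omega(l):=n-\max\bigl(g_a(l),g_b(l),g_c^*(l)\bigr)
\]
if $l$ is odd and $l<24N$, or if $l$ is even and $l<32N$. Put $\omega(l):=0$
otherwise. Negative values are allowed.

\begin{lemma}
$E:=\Pi_b\,\Pi_c^*\prod_l\Phi_l^{\omega(l)}$ is a multiplier.
\end{lemma}

\begin{proof}
By \eqref{g}, the exponent of $\Phi_l$ in $E$ is $O(N^2/l)$, and it vanishes for
$l>40N$. So the absolute values of the exponents add up to $o(N^3)$. By Lemma~1,
the denominator of $\Delta$ over $\Z[t^{\pm1},X]$ is a product of cyclotomic
polynomials. It therefore suffices to show that $\Delta^*:=\Pi_b\Pi_c^*\Delta$
satisfies $\ord_l\Delta^*\ge-\omega(l)$ for all $l$.

\emph{Large $l$.} Let $l$ be odd and $l\ge24N=b+n$. Then $l\ge a+n$, and Lemma~1
gives $\ord_l\Delta\ge-\min(n,(p-l)_+)=-g_b(l)$. Let $l$ be even and
$l\ge32N=2(c+n)$. Then $l$ exceeds $p$ and $a+n$, and Lemma~1 gives
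$\ord_l\Delta\ge-\min(n,(c+d+n-l/2)_+)=-g_c^*(l)$. In both cases
$\ord_l\Delta^*\ge0$.

\emph{Other odd $l$.} Lemma~1 gives $\ord_l\Delta_{a,b}\ge-n$ and
$\ord_l\Delta_{b,a}\ge-n$. By Lemma~5, $\ord_l\Delta^*\ge\max(g_a(l),g_b(l))-n$.

\emph{Other even $l$.} We claim that, for all $a,b\ge0$,
\begin{equation}\label{even}
\ord_l\Delta_{a,b}\ge-n-g_b(l)\qquad\text{and}\qquad
\ord_l\Delta_{a,b}\ge-n-g_c^*(l).
\end{equation}
These give $\ord_l\Delta^*\ge g_c^*(l)-n$ and $\ord_l\Delta^*\ge g_b(l)-n$. The
second one, applied to $\Delta_{b,a}$, gives $\ord_l\Delta^*\ge g_a(l)-n$ by
Lemma~5. So it remains to prove \eqref{even}.

Consider $R=x^m(tx)_{b'}\big/\prod_{c'<k\le e'}(1+t^kx)$. By \eqref{def},
\[
\ord_l\cL(R)\ge\min\bigl(-1,\ \min_k\ord_lr_k-1\bigr).
\]
Fix $k$ and write $G(y)=\lfloor(y-k)/l\rfloor$. Counting the factors divisible by
$\Phi_l$ in \eqref{res}, we find
\[
\ord_lr_k-1=G(b'+l/2)-G(l/2)-G(e')+G(c').
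\]
The four terms can be paired in two ways. They show that this number is at least
each of
\begin{equation}\label{two}
\Bigl\lfloor\frac{b'}l\Bigr\rfloor-\Bigl\lceil\frac{e'-c'}l\Bigr\rceil
\qquad\text{and}\qquad
\Bigl\lfloor\frac{c'-l/2}l\Bigr\rfloor-\Bigl\lceil\frac{e'-b'-l/2}l\Bigr\rceil .
\end{equation}
Now change bases as in 1.2. In column $j$ use the product of the last $n-1-j$
factors of $(\gamma x)_p$, so that $e'=b+c+d+j+1$. In row $i$ use either
$(t^{b+1}x)_i$, which gives $(b',c')=(b+i,c)$, or $(\gamma x)_i$, which gives
$(b',c')=(b,c+i)$. With the first choice the first number in \eqref{two}, and with
the second choice the second, become
\[
\Bigl\lfloor\frac{b+i}l\Bigr\rfloor-\Bigl\lfloor\frac{b+d+j}l\Bigr\rfloor-1
\qquad\text{and}\qquad
\Bigl\lfloor\frac{c+i-l/2}l\Bigr\rfloor
-\Bigl\lfloor\frac{c+d+j-l/2}l\Bigr\rfloor-1 .
\]
Both are at most $-1$, because $i<n\le d$. So they are lower bounds for the order
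of the entry $(i,j)$ of the respective matrices. Along any permutation they add up
to $-n-g_b(l)$ and $-n-g_c^*(l)$. This proves \eqref{even}.
\end{proof}

\subsection{The degree of the multiplier}
We have
\[
\deg\Pi_b=nd\bigl(b+\tfrac12(n+d)\bigr)=294N^3,\qquad
\deg\Pi_c^*=nd\bigl(c+\tfrac12(n+d)\bigr)=198N^3 .
\]
Increasing $a$ by $1$ changes $g_a(l)$ by $O(N/l)$ and $\deg E$ by $O(N^2)$, so we
may take $a=16N$. Let $\tau_0(y):=\min(y,3,7-y)_+$ and
\[
G_1(y):=\sum_{k\ge1}\tau_0(ky-16),\quad
G_2(y):=\sum_{k\ge1}\tau_0(ky-21),\quad
G_3(y):=\sum_{k=\frac12,\frac32,\dots}\tau_0(ky-13).
\]
Put $\omega_{\rm odd}:=3-\max(G_1,G_2)$ and
$\omega_{\rm even}:=3-\max(G_1,G_2,G_3)$. Below the cut-offs $24N$ and $32N$, the
number $\omega(l)$ equals $N\omega_{\rm odd}(l/N)$ or $N\omega_{\rm even}(l/N)$,
according to the parity of $l$. Both functions are continuous and $O(1/y)$ on
$(0,32]$. So (0.3) gives
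\[
\lim_{N\to\infty}\frac1{N^3}\sum_l\varphi(l)\omega(l)
=\frac{4I_{\rm odd}+2I_{\rm even}}{\pi^2},
\]
where
\[
I_{\rm odd}:=\int_0^{24}y\,\omega_{\rm odd}(y)\,dy,\qquad
I_{\rm even}:=\int_0^{32}y\,\omega_{\rm even}(y)\,dy .
\]

On $(0,5]$ we bound both functions by $3-G_1$. The integral of $y\tau_0(y-16)$ is
$279/2$ over $[16,20]$ and $234$ over $[16,23]$. Hence
\[
\int_0^5y\,(3-G_1(y))\,dy=\frac{75}2-\frac{279}{32}-234\sum_{k\ge5}\frac1{k^2}
=-23.008\ldots<-23 .
\]

For $y\ge5$ we use that $3-\tau_0(y)$ is the smaller of $3$ and the distance from
$y$ to $[3,4]$. Thus both functions are at most $0$ on the intervals $[19/k,20/k]$
and $[24/k,25/k]$ for $k=1,2,3,4$. The function $\omega_{\rm even}$ is also at most
$0$ on $[16/k,17/k]$ for $k=\frac12,\frac32,\frac52$. On a gap $(y_1,y_2)$ between
two such intervals, with indices $k_1$ and $k_2$, the function is at most
\[
\psi(y):=\min\bigl(3,\ k_1(y-y_1),\ k_2(y_2-y)\bigr).
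\]
Here are all the gaps, with the integrals rounded up.
\[
\begin{array}{c|c|c|r}
(y_1,y_2)&k_1,\ k_2&\text{parity}&\int y\psi(y)\,dy\\ \hline
(5,\ 6)&4,\ 4&\text{both}&5.500\\
(25/4,\ 19/3)&4,\ 3&\text{both}&0.038\\
(25/3,\ 19/2)&3,\ 2&\text{both}&7.251\\
(25/2,\ 19)&2,\ 1&\text{both}&196.875\\
(20,\ 24)&1,\ 1&\text{both}&88.000\\ \hline
(20/3,\ 8)&3,\ 3&\text{odd}&9.778\\
(10,\ 12)&2,\ 2&\text{odd}&22.000\\ \hline
(34/5,\ 8)&5/2,\ 3&\text{even}&7.284\\
(10,\ 32/3)&2,\ 3/2&\text{even}&1.966\\
(34/3,\ 12)&3/2,\ 2&\text{even}&2.226\\
(25,\ 32)&1,\ 1/2&\text{even}&229.575
\end{array}
\]
Adding up, we get $I_{\rm odd}<306.45$ and $I_{\rm even}<515.72$, so that
$(4I_{\rm odd}+2I_{\rm even})/\pi^2<228.71$. We may therefore take
\[
\kappa=294+198+228.71=720.71 .
\]

\subsection{The measure}
For the present parameters $V$ is nondecreasing and equals $620$ on $[13,21]$, and
$y_0(u)=13+u$. Hence
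\[
S=\int_0^3\bigl(620+2(3-u)(13+u)\bigr)\,du=1986,\qquad U=99,\qquad
\Lambda(u)=\frac{2767}2u-\frac{127}2u^2+\frac56u^3 .
\]
Condition \eqref{crit} holds with $\sigma=30/29$, because
\[
\Lambda(30/29)=1364.174\ldots,\qquad S+U-\kappa=1364.29 .
\]
Since $n_0/\sigma=2.9$, Lemma~4 yields the second result.

\begin{theorem}
For every integer $q$ with $|q|\ge2$, the number $Ln_q(2)$ is irrational and
$\mu(Ln_q(2))<2.9$.
\end{theorem}

\begin{remark}
The value $6\pi^2/(3\pi^2-8)=2.7404\ldots$ announced in \cite{CS} is what the
estimates of that paper give when $\operatorname{lcm}\{q^k+1:k<n\}$ alone is taken
as the common denominator. That denominator is not sufficient.

The approximations of \cite{CS} use the values at $z=-t^{-n}$ of the little
$q$-Legendre polynomial $Q_n(z)=\sum_kc_{n,k}z^k$ and its companion $P_n(z)$, where
\[
c_{n,k}=(-1)^kt^{k(k+1)/2-nk}\binom nk_{\!t}\binom{n+k}k_{\!t},\qquad
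P_n(z)=\sum_{k=0}^nc_{n,k}\sum_{j=0}^{k-1}\frac{z^j}{1-t^{k-j}}.
\]
Let $l>1$ be odd with $2n/3<l\le n$, and put $r=n-l$, so that $2r<l$. The
$q$-Lucas congruence gives $c_{n,l+k}\equiv-2c_{r,k}$ modulo $\Phi_l$ for
$0\le k\le r$. Hence
\[
(1-t^l)P_n(z)\equiv-2Q_r(z)\pmod{\Phi_l}.
\]
The three-term recurrence of the monic polynomials $Q_k$ \cite[\S3.12]{KS} has the
coefficients
\[
\frac{2t^k}{(1+t^k)(1+t^{k+1})}\qquad\text{and}\qquad
\frac{t^{2k-1}(1-t^k)^2}{(1+t^k)^2(1-t^{2k-1})(1-t^{2k+1})}.
\]
Take $t=\exp(2\pi i/l)$. The first coefficient is then $t^{-1/2}$ times a real
number, and for $1\le k<r$ the second is $t^{-1}$ times a positive number. So all
zeros of $Q_r$ lie on the line $t^{-1/2}\mathbb R$, which does not contain
$-t^{-n}=-t^{-r}$. Thus every such $\Phi_l$ occurs in the denominator of
$P_n(-t^{-n})$. These factors have total degree asymptotic to $10n^2/(9\pi^2)$, and
none of them divides any $1+t^k$. For this reason we compare Theorem~2 with the
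bound of \cite{MVZ}.
\end{remark}

\end{document}
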